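\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\oa}{\mathbf a}
\newcommand{\ba}{\bar{\mathbf a}}
\newcommand{\ob}{\mathbf b}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Rank-size duality]{Rank-size duality for the spin chains of
$U_q(B^{(1)}_n)$, $U_q(C^{(1)}_n)$ and $U_q(D^{(1)}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
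We extend the rank-size (spectral) duality of trigonometric spin chains from
type $A$ to all the other untwisted classical types. A periodic chain of $m$
spinor or oscillator modules over $U_q(B^{(1)}_n)$, $U_q(C^{(1)}_n)$ or
$U_q(D^{(1)}_n)$ is dual to an open chain of type $A^{(1)}_{m-1}$ with $n$
sites. The duality is an explicit operator identity between generating
functions of transfer matrices, valid for all twists and inhomogeneities.
The two Bethe algebras coincide for all these parameters in type $C$, and
for generic ones in types $B$ and $D$.
\end{abstract}

\maketitle

\section{Introduction}

A periodic $U_q(A^{(1)}_{n-1})$ chain of $m$ symmetric tensors has the same
conserved quantities as a periodic $U_q(A^{(1)}_{m-1})$ chain of $n$
symmetric tensors. In a suitable normalization, the transfer matrices whose
auxiliary spaces are the exterior powers satisfy
\begin{equation}\label{typeA}
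\sum_{k=0}^n w^k\,t^{(n)}_k(z)=\sum_{l=0}^m z^l\,t^{(m)}_l(w),
\end{equation}
and the twists of either chain are the inhomogeneities of the other. This is
called rank-size duality, or spectral duality. Bazhanov and Sergeev
\cite{BS} proved it by reading one layer of a three-dimensional (3D) lattice
model in two directions. Other forms of it are known for classical systems
\cite{AHH}, Gaudin and XXX models \cite{MTV}, five-dimensional gauge
theories \cite{MMRZZ} and quantum toroidal algebras \cite{FJM}.

The problem of finding the counterpart of \eqref{typeA} for orthogonal and
symplectic chains has, to our knowledge, remained open. The closest results
concern degenerations. Vicedo and Young \cite{VY} related a classical
symplectic Gaudin model to a cyclotomic one. Bodish and Kalmykov \cite{BK}
matched Knizhnik--Zamolodchikov and dynamical operators for the undeformed
pair $(\mathfrak{so}_{2n},O_m)$. Quantum Howe dualities without spectral
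parameter are treated in \cite{NUW,We}. Open type $A$ chains have also been
related to classical many-body systems of types $B,C,D$ \cite{KSS}. These
works do not give an identity between the transfer matrices of two quantum
affine chains.

In this paper we prove such an identity for $B^{(1)}_n$, $C^{(1)}_n$ and
$D^{(1)}_n$. Our first result, Theorem \ref{th:R}, concerns two layers of the
3D $L$ operator of \cite{BS} which act on the same sites and are joined at
both ends. A column of this double layer is a quantum $R$ matrix of the
corresponding type. Our second result, Theorem \ref{th:dual}, is the duality.
It reads
\begin{equation}\label{main}
\sum_{l=0}^m z^l\,\tau_l(w)=
\begin{cases}
\displaystyle\sum_{k=0}^n\frac{w^{n+1-k}-w^{k-n-1}}{w-w^{-1}}\;t_k(z)
&\text{for }C^{(1)}_n,\\[4mm]
\displaystyle\frac{w^n}{1-w^2}\sum_{k\ge0}w^k\,t_k(z)
&\text{for }B^{(1)}_n,\ D^{(1)}_n.
\end{cases}
\end{equation}
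Here $t_k(z)$ is the transfer matrix of the periodic chain. Its auxiliary
space has highest weight $\varpi_k$ in type $C$ and $k\varpi_1$ in types
$B,D$. The $\tau_l(w)$ are the double-row transfer matrices \cite{Sk} of an
open $A^{(1)}_{m-1}$ chain with $n$ sites and soliton non-preserving
boundaries.

From \eqref{main} we deduce the equality of the two Bethe algebras, in the
sense made precise in Theorem \ref{th:bethe}. We also find that every
periodic $B^{(1)}_n$ or $D^{(1)}_n$ chain of finite-dimensional irreducible
modules is a subquotient of such an open chain (Corollary \ref{co:all}).
Twisted affine algebras are not treated.

Section \ref{sec:U} fixes the algebras and their modules. Section
\ref{sec:L} introduces the $L$ operator and the boundary vectors, and proves
two local relations. Section \ref{sec:R} identifies a column with an $R$
matrix. There we use the technique of \cite{KS,KOS}, in which each Chevalley
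generator is tested on at most two factors of a matrix product and on the
adjacent boundary vector. Section \ref{sec:dual} proves the duality, and
Section \ref{sec:ex} gives examples. Appendix \ref{app} contains the
calculation at the short root of $B^{(1)}_n$.

\section{Quantum affine algebras, oscillators and spins}\label{sec:U}

\subsection{Quantum affine algebras}
Fix $q^{1/4}\in\C^\times$, not a root of unity, and $\gamma$ with
$\gamma^2=q-q^{-1}$. Put $[x]=(q^x-q^{-x})/(q-q^{-1})$. Let $\mathfrak g$ be
$B^{(1)}_n$ $(n\ge3)$, $C^{(1)}_n$ $(n\ge2)$ or $D^{(1)}_n$ $(n\ge4)$. In an
orthonormal basis $\epsilon_1,\dots,\epsilon_n$, the classical parts of the
simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $0<i<n$ and
\[
\begin{array}{c|ccc}
 &B^{(1)}_n&C^{(1)}_n&D^{(1)}_n\\ \hline
\alpha_0&-\epsilon_1-\epsilon_2&-2\epsilon_1&-\epsilon_1-\epsilon_2\\
\alpha_n&\epsilon_n&2\epsilon_n&\epsilon_{n-1}+\epsilon_n\\
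\theta&-1&1&-1
\end{array}
\]
The last line defines a sign $\theta$. The algebra $U=U_q(\mathfrak g)$ is
generated by $e_i,f_i,k_i^{\pm1}$ $(0\le i\le n)$. All our modules carry a
weight operator $h=\sum h_i\epsilon_i$ such that $k_i=q^{(\alpha_i,h)/2}$
and $e_i,f_i$ have weights $\alpha_i,-\alpha_i$. The remaining relations are
the $q$-Serre relations and
\begin{equation}\label{ef}
[e_i,f_j]=\delta_{ij}\frac{k_i^2-k_i^{-2}}{q_i-q_i^{-1}},
\qquad q_i=q^{(\alpha_i,\alpha_i)/2}.
\end{equation}
We use the coproduct
\begin{equation}\label{cop}
\Delta k_i=k_i\otimes k_i,\qquad
\Delta g=g\otimes k_i^{\theta}+k_i^{-\theta}\otimes g\quad(g=e_i,f_i),
\end{equation}
and write $\Delta'$ for the opposite one.

\subsection{The site module}
An \emph{oscillator} consists of operators $\oa^\pm,\nu$ with
\[
[\nu,\oa^\pm]=\pm\oa^\pm,\qquad \oa^\pm\oa^\mp=[\nu\mp\hf].
\]
It has two Fock modules $\cF^\pm$, on which $\nu$ has the simple spectrum
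$\pm(\hf+\Z_{\ge0})$. We shall often use
\begin{equation}\label{basic}
q^{\pm1/2}[\nu+\hf]-q^{\mp1/2}[\nu-\hf]=q^{\pm\nu}.
\end{equation}
A \emph{spin} is the space $\C^2$ with basis $|\pm\rangle$ and the operators
$s|\pm\rangle=\pm\hf|\pm\rangle$, $\sigma^\pm=|\pm\rangle\langle\mp|$ and
$\varepsilon=-2s$.

Consider $n$ oscillators with $h_i=\nu_i$, or $n$ spins with $h_i=s_i$. We
call $i$ the \emph{row} index. For $0<i<n$ put, respectively,
\begin{equation}\label{bulk}
e_i=\oa^+_i\oa^-_{i+1},\quad f_i=\oa^-_i\oa^+_{i+1};\qquad
e_i=q^{1/2}\sigma^+_i\sigma^-_{i+1},\quad
f_i=q^{-1/2}\sigma^-_i\sigma^+_{i+1}.
\end{equation}
The \emph{site module} $S$ is $(\cF^+)^{\otimes n}$ in type $C$ and
$(\C^2)^{\otimes n}$ in types $B,D$. The action is given by \eqref{bulk} and
\begin{alignat*}{5}
C:\quad&e_0=-(\oa_1^-)^2/[2],&\quad&f_0=(\oa_1^+)^2/[2],&\quad
&e_n=-(\oa_n^+)^2/[2],&\quad&f_n=(\oa_n^-)^2/[2],\\
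B:\quad&e_0=q^{1/2}\sigma^-_1\sigma^-_2,&&f_0=q^{-1/2}\sigma^+_1\sigma^+_2,
&&e_n=q^{1/4}\sigma_n^+,&&f_n=q^{-1/4}\sigma_n^-,\\
D:\quad&e_0=q^{1/2}\sigma^-_1\sigma^-_2,&&f_0=q^{-1/2}\sigma^+_1\sigma^+_2,
&&e_n=q^{1/2}\sigma^+_{n-1}\sigma^+_n,&&f_n=q^{-1/2}\sigma^-_{n-1}\sigma^-_n.
\end{alignat*}
Up to normalization these are the known oscillator and spinor modules
\cite{Ha,Ok,KOS}. Their weights have multiplicity one. We regard $\nu_i-\hf$
or $s_i+\hf$ as the number of particles in row $i$. The module $S$ is
irreducible in type $B$. In types $C,D$ it has two irreducible
\emph{components}, distinguished by the parity of the number of particles.

\subsection{The auxiliary space}\label{ss:W}
The auxiliary space has two layers, of the kind opposite to that of $S$:
\[
W=(\C^2\otimes\C^2)^{\otimes n}\ \ (C),\qquad
W=(\cF^+\otimes\cF^-)^{\otimes n}\ \ (D),\qquad
W=(\cF^+\otimes\cF^-)^{\otimes n}\otimes\cF^0\ \ (B).
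\]
Operators of the second layer carry a bar. The space $\cF^0$ has a basis
$|N\rangle$, $N\ge0$, with $\ob^+|N\rangle=|N+1\rangle$ and
$\ob^-|N\rangle=(1-q^{-N})|N-1\rangle$. Thus
\begin{equation}\label{bb}
q\,\ob^-\ob^+-\ob^+\ob^-=q-1 .
\end{equation}
On $W$ we put $h_i=s_i+\bar s_i$, $d_i=s_i-\bar s_i$ in type $C$, and
$h_i=\nu_i+\bar\nu_i$, $d_i=\nu_i-\bar\nu_i$ in types $B,D$. Let
$d=\sum_i d_i$, with $N$ added in type $B$, and let $W_k$ be the eigenspace
$d=k-\theta n$. Its character is that of $\bigwedge^k\C^{2n}$,
$\mathrm{Sym}^k\C^{2n}$ and $\mathrm{Sym}^k\C^{2n+1}$ in types $C$, $D$ and
$B$, respectively.

We define operators $e_i,f_i$ on $W$ depending on a parameter $z$. For
$0<i<n$ they are given by \eqref{bulk} on each layer and by \eqref{cop}, the
unbarred layer being the first factor. In type $C$ put
\[
e_0=zq\,\sigma_1^-\bar\sigma_1^-,\quad
f_0=(zq)^{-1}\sigma_1^+\bar\sigma_1^+,\quad
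e_n=q\,\sigma_n^+\bar\sigma_n^+,\quad
f_n=q^{-1}\sigma_n^-\bar\sigma_n^-.
\]
In types $B,D$ a row of $W\otimes S$ consists of two oscillators and a spin.
Their algebra has the involutive automorphism
\begin{equation}\label{iota}
\iota_z:\quad \nu\leftrightarrow-\bar\nu,\quad
\oa^-\leftrightarrow z\,\ba^+,\quad \ba^-\leftrightarrow-z\,\oa^+,\quad
s\mapsto-s,\quad\sigma^+\leftrightarrow\sigma^- .
\end{equation}
We obtain $e_0,f_0$ from $e_1,f_1$ by applying $\iota_z$ in row $1$. In type
$D$ we obtain $e_n,f_n$ from $e_{n-1},f_{n-1}$ by applying $\iota_1$ in row
$n$. Note that the same rules hold on $S$. In type $B$ we put
\begin{equation}\label{Ben}
e_n=\frac{\gamma\,(P^+\ob^--Q^+\ob^+)}{q^{1/2}-q^{-1/2}},\qquad
f_n=\frac{\gamma\,(Q^-\ob^-+P^-\ob^+)}{q^{1/2}-q^{-1/2}},
\end{equation}
where $P^\pm=\oa_n^\pm q^{-\bar\nu_n/2}$ and $Q^\pm=q^{\nu_n/2}\ba_n^\pm$.

All these operators preserve each $W_k$. The parameter enters only through a
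factor $z^{\theta}$ in $e_0$ and a factor $z^{-\theta}$ in $f_0$. The
relations of $U$ will be established in Theorem \ref{th:R}.

\section{The 3D $L$ operator and boundary vectors}\label{sec:L}

\subsection{Two adjacent rows}
Given a spin and an oscillator, set
\begin{equation}\label{L}
L=(L_{cc'})_{c,c'=0,1}=
\begin{pmatrix}q^{\nu s}&\gamma\,\sigma^+\oa^-\\
\gamma\,\sigma^-\oa^+&\varepsilon\,q^{-\nu s}\end{pmatrix}.
\end{equation}
This is a gauge transform of the 3D $L$ operator in the tetrahedron equation
of \cite{BS}. We prove directly the properties that we need.

The following observation will be used for $p=q$, $q^2$ and $q^{1/2}$.
Suppose that $KE=pEK$ and $[E,F]=(K^2-K^{-2})/(p-p^{-1})$, and put
\begin{equation}\label{rank1}
\mathsf e_\pm=\begin{pmatrix}p^{\mp1/2}E&p^{1/2}K^{\pm1}\\0&p^{\pm1/2}E\end{pmatrix},\quad
\mathsf r_0=\begin{pmatrix}K&(p-p^{-1})F\\0&K^{-1}\end{pmatrix},\quad
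\mathsf r_1=\begin{pmatrix}K^{-1}&0\\(p^{-1}-p)E&K\end{pmatrix}.
\end{equation}
Multiplying out gives
\begin{equation}\label{re}
\mathsf r_c\,\mathsf e_+=\mathsf e_-\,\mathsf r_c\qquad(c=0,1).
\end{equation}

\begin{lemma}\label{le:bulk}
Take two rows $1,2$, each with one spin and one oscillator. For $g=e_1,f_1$
put $g_\pm=g^{\sigma}(k_1^{\oa})^{\pm1}+(k_1^{\sigma})^{\mp1}g^{\oa}$, where
the superscript selects the spin or the oscillator formula in \eqref{bulk}.
Then each entry $X$ of the matrix $L^{(1)}L^{(2)}$ satisfies $Xg_+=g_-X$.
\end{lemma}

\begin{proof}
The oscillator algebra is faithful on $\cF^+$, and $\cF^+\otimes\cF^+$ is a
sum of finite-dimensional $U_q(sl_2)$ modules. A weight-preserving map
between such modules which commutes with $e_1$ also commutes with $f_1$. So
we may take $g=e_1$.

Let $p=q$ and $(E,F,K)=(e_1^{\oa},f_1^{\oa},k_1^{\oa})$. On the singlets
$|{+}{+}\rangle$ and $|{-}{-}\rangle$ we have $g_\pm=E$. On the doublet
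$(|{+}{-}\rangle,|{-}{+}\rangle)$ we have $g_\pm=\mathsf e_\pm$. The entries
$00$ and $11$ are functions of $\nu_1+\nu_2$ on the singlets, and equal
$\mathsf r_0$ and $-\mathsf r_1$ on the doublet. So \eqref{re} applies to
them.

The entry $01$ maps $|{-}{-}\rangle$ to the doublet by $\gamma\mathsf u$,
and the doublet to $|{+}{+}\rangle$ by $\gamma\mathsf v$, where
\[
\mathsf u=\bigl(\oa_1^-q^{\nu_2/2},\ q^{-\nu_1/2}\oa_2^-\bigr)^{t},\qquad
\mathsf v=\bigl(q^{\nu_1/2}\oa_2^-,\ -\oa_1^-q^{-\nu_2/2}\bigr).
\]
We need $\mathsf uE=\mathsf e_-\mathsf u$ and
$\mathsf v\mathsf e_+=E\mathsf v$. In each equation one component is a
$q$-commutation of monomials, and the other is \eqref{basic} for $\nu_1$.
Finally, consider the anti-automorphism which exchanges
$\sigma^+\leftrightarrow\sigma^-$, $\oa^+\leftrightarrow\oa^-$ and the two
rows. It exchanges $g_+$ with $g_-$, and the entry $01$ with the entry $10$.
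\end{proof}

\subsection{Two layers}
In row $i$ of $W\otimes S$, let $L$ couple the site to the first layer and
let $\bar L$ couple it to the second. On an index space with basis
$|c\bar c\rangle$, $c,\bar c\in\{0,1\}$, define the matrix $M_i$ by
\[
\langle c\bar c|M_i|c'\bar c'\rangle=L_{cc'}\bar L_{\bar c\bar c'} .
\]
The order of the two factors matters, since they share the site. The
\emph{boundary vectors} are
\[
\langle z|=\langle00|+z\langle11|,\qquad
|G\rangle=\sum_{c,\bar c}G_{c\bar c}|c\bar c\rangle,\qquad
G=\begin{pmatrix}1&0\\0&1\end{pmatrix}\ (C,D),\quad
G=\begin{pmatrix}1&\ob^-\\ \ob^+&1\end{pmatrix}\ (B).
\]
We introduce operators $\Omega_i,\Lambda_i$ on $W$ and $\kappa,\xi$ on the
index space by
\begin{alignat*}{5}
C:\quad&\Omega_i=\sigma_i^+\bar\sigma_i^-,&\quad
&\Lambda_i=(\I q^{1/2})^{d_i},&\quad&\kappa=(\I q^{1/2})^{c-\bar c},&\quad
&\xi=q^{1/2}|10\rangle\langle01|,\\
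B,D:\quad&\Omega_i=\oa_i^+\ba_i^-,&&\Lambda_i=q^{d_i/2},
&&\kappa=q^{(\bar c-c)/2},&&\xi=-q^{1/2}|01\rangle\langle10| .
\end{alignat*}
In type $B$ we also put $\Omega_{n+1}=-(\ob^+)^2q^{N/2}/(1-q^{-2})$ and
$\Lambda_{n+1}=q^{N/2}$.

\begin{lemma}\label{le:layer}
For $1\le i\le n$ the matrix $M_i$ commutes with $\Lambda_i\kappa$, and
\begin{equation}\label{layer}
M_i(\Omega_i\kappa^{-1}+\Lambda_i\xi)=(\Omega_i\kappa+\Lambda_i^{-1}\xi)M_i .
\end{equation}
In type $B$ one also has
$|G\rangle\Lambda_{n+1}=\Lambda_{n+1}\kappa|G\rangle$ and
$|G\rangle\Omega_{n+1}=(\Omega_{n+1}\kappa+\Lambda_{n+1}^{-1}\xi)|G\rangle$.
\end{lemma}

\begin{proof}
The first claim holds because $L$ conserves $s+c$ and $\nu-c$. Call
$s+\hf+c$ the charge. On charges $0,1,2$ the operator $L$ acts by
\[
q^{-\nu/2},\qquad
\mathsf g=\begin{pmatrix}q^{\nu/2}&\gamma\oa^-\\ \gamma\oa^+&q^{\nu/2}\end{pmatrix},
\qquad -q^{-\nu/2},
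\]
where $\mathsf g$ is written in the basis $v_1=|{+},c=0\rangle$,
$v_2=|{-},c=1\rangle$.

\emph{Types $B,D$.} Regard the index as a second spin, with $c=0,1$
corresponding to $|+\rangle,|-\rangle$. The display shows that exchanging the
two spins multiplies $L$ by $\varepsilon\otimes\varepsilon$, which commutes
with $L$. Hence $M_i=\varepsilon_{\bar c}\,L^{(1)}L^{(2)}\varepsilon_c$,
where the two layers now play the role of rows, the indices $c,\bar c$ that
of spins, and the site that of the matrix index. Lemma \ref{le:bulk} for
$e_1$ gives \eqref{layer}. The factors $\varepsilon$ account for the sign of
$\xi$.

\emph{Type $C$.} Both sides of \eqref{layer} move one unit of charge from
the second layer to the first. Put $J=\mathrm{diag}(1,q^{1/2})$ and
$v_{ab}=v_a\otimes v_b$. The transitions $(0,1)\to(1,0)$ and $(1,2)\to(2,1)$
both reduce to $\mathsf g\,q^{-\nu/2}J=Jq^{-\nu/2}\mathsf g$. The
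transitions $(0,2)\to(1,1)$ and $(1,1)\to(2,0)$ reduce to
\begin{align*}
(\mathsf g\otimes\mathsf g)(v_{21}-q^{1/2}v_{12})
&=q^{-\nu}(q\,v_{21}-q^{-1/2}v_{12}),\\
(v^*_{12}-q^{1/2}v^*_{21})(\mathsf g\otimes\mathsf g)
&=q^{-\nu}(q\,v^*_{12}-q^{-1/2}v^*_{21}).
\end{align*}
Entry by entry, these are the relations
$q^{\nu/2}\oa^\pm=q^{\pm1/2}\oa^\pm q^{\nu/2}$ and
$\oa^\pm\oa^\mp=[\nu\mp\hf]$.

The identities for $|G\rangle$ follow by acting on $|N\rangle$. The only
component which is not a $q$-commutation is
$(\ob^-\Omega_{n+1}-q^{1/2}\Omega_{n+1}\ob^-)|N\rangle=-q^{-N/2}|N+1\rangle$.
\end{proof}

\section{Quantum $R$ matrices from two layers}\label{sec:R}

\subsection{Construction}
Define the column operator on $W\otimes S$ by
\begin{equation}\label{col}
\cL(z)=\langle z|M_1M_2\cdots M_n|G\rangle=\cL^0+z\cL^1 .
\end{equation}
It preserves $d$ and the total weight. A term of \eqref{col} is labeled by
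indices $(c_i,\bar c_i)$, $0\le i\le n$, with $c_0=\bar c_0$. It changes
$h_1+\dots+h_i$ on $S$ by
\begin{equation}\label{shift}
\theta\,(c_0+\bar c_0-c_i-\bar c_i).
\end{equation}
Thus $\cL^0$ and $\cL^1$ are triangular in opposite directions. The part of
$\cL(z)$ which does not change the weight of $S$ is
\begin{equation}\label{diag}
q^{H}+z\chi\,q^{-H},\qquad H=\textstyle\sum_i h_i\otimes h_i,
\end{equation}
where $\chi=(-1)^d$ in type $C$ and $\chi=1$ otherwise.

With $r=n+1$ in type $B$ and $r=n$ otherwise, put
\[
\Omega=\sum_{i=1}^r\Lambda_1\cdots\Lambda_{i-1}\,\Omega_i\,
\Lambda_{i+1}^{-1}\cdots\Lambda_r^{-1}.
\]
This operator has weight zero and maps $W_k$ to $W_{k+2}$.

\subsection{Quantum group symmetry}

\begin{theorem}\label{th:R}
The operators of Section \ref{ss:W} make $W$ a $U$ module, and on
$W\otimes S$ one has
\begin{equation}\label{int}
\cL(z)\,\Delta(g)=\Delta'(g)\,\cL(z)\qquad(g\in U).
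\end{equation}
The operator $\Omega$ commutes with $\cL(z)$ and with the action of $U$.
\end{theorem}

\subsection{Proof of Theorem \ref{th:R}}
We first prove \eqref{int} for the generators, taking \eqref{cop} as the
definition of the two sides. For $k_i$ it is the conservation of weight.
Write
\[
X_{c\bar c}=\langle c\bar c|M_n|G\rangle,\qquad
Y_{c\bar c}(z)=\langle z|M_1|c\bar c\rangle .
\]
We omit the row index in formulas that involve a single row.

(i) \emph{The nodes $0<i<n$.} Each entry of $M_iM_{i+1}$ is an entry of
$L^{(i)}L^{(i+1)}$ times an entry of $\bar L^{(i)}\bar L^{(i+1)}$. Apply
Lemma \ref{le:bulk} to the barred factor and then to the unbarred one. In the
threefold coproduct this moves the site from the last position to the first,
which is \eqref{int}. The other factors of \eqref{col} commute with these
generators.

(ii) \emph{The node $n$ in type $D$, and the node $0$ in types $B,D$.} Since
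$(\sigma^\pm)^2=0$, in these cases $X_{00}=Y_{00}=q^{hs}$,
$X_{11}=z^{-1}Y_{11}=q^{-hs}$ with $h=\nu+\bar\nu$, and
\begin{align*}
X_{01}&=\gamma(\sigma^-q^{-\nu/2}\ba^++\sigma^+\oa^-q^{\bar\nu/2}),&
Y_{01}&=\gamma(\sigma^+q^{\nu/2}\ba^--z\,\sigma^-\oa^+q^{-\bar\nu/2}),\\
X_{10}&=\gamma(\sigma^-\oa^+q^{\bar\nu/2}-\sigma^+q^{-\nu/2}\ba^-),&
Y_{10}&=\gamma(\sigma^+\oa^-q^{-\bar\nu/2}+z\,\sigma^-q^{\nu/2}\ba^+).
\end{align*}
By \eqref{iota}, every $X_{c\bar c}$ is fixed by $\iota_1$ and every
$Y_{c\bar c}$ is fixed by $\iota_z$. Hence so is $\cL(z)$. Now apply these
automorphisms to the relations (i) for $i=n-1$ and $i=1$.

(iii) \emph{The node $n$ in type $C$.} Take $p=q^2$ and let $(E,F,K)$ be
$(e_n,f_n,k_n)$ acting on $S$. In row $n$ of $W$ the doublet is now
$(|{+}{+}\rangle,|{-}{-}\rangle)$. On it, $\Delta e_n=\mathsf e_+$,
$\Delta'e_n=\mathsf e_-$, $X_{00}=\mathsf r_0$ and $X_{11}=\mathsf r_1$. On
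the two singlets, $X_{00}=1$ and $X_{11}=-1$. The operators $X_{01}$ and
$X_{10}$ map a singlet to the doublet, and the doublet to a singlet, by
scalar multiples of
\[
\mathsf u=\bigl(-\oa^-q^{-\nu/2},\ q^{-\nu/2}\oa^+\bigr)^t,\qquad
\mathsf v=\bigl(q^{\nu/2}\oa^+,\ \oa^-q^{\nu/2}\bigr).
\]
The equations $\mathsf uE=\mathsf e_-\mathsf u$ and
$\mathsf v\mathsf e_+=E\mathsf v$ amount to two $q$-commutations and
\[
q^{\pm1}[\nu+\tfrac32]-q^{\mp1}[\nu-\hf]=[2]\,q^{\pm(\nu+1/2)} .
\]
Together with \eqref{re} this settles $e_n$. For $f_n$, substitute
$q\mapsto q^{-1}$, $\nu\mapsto-\nu$, $\oa^\pm\mapsto\I\oa^\mp$ and reverse the
order of the doublet. This turns $\Delta e_n,\Delta'e_n$ into
$\Delta f_n,\Delta'f_n$, exchanges $\mathsf r_0$ and $\mathsf r_1$, and
multiplies $\mathsf u,\mathsf v$ by scalars.

(iv) \emph{The node $0$ in type $C$.} Consider the automorphism
$\nu\mapsto-\nu$, $\oa^\pm\mapsto\I\oa^\mp$ combined with $s\mapsto-s$,
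$\sigma^\pm\mapsto\sigma^\mp$ in both layers. It sends $L_{cc'}$ to
$\I^{c+c'}L_{c'c}$, and hence $X_{c\bar c}$ to a multiple of
$Y_{c\bar c}(-1)$. After renaming the row, it sends $e_n,f_n,k_n$ to
$-e_0,-f_0,k_0$ with $z=-1$. So (iii) gives the claim for $z=-1$. For general
$z$, rescale $\sigma^\mp$ and $\bar\sigma^\mp$ by $\eta^{\pm1}$. This
replaces $z$ by $\eta^2z$ in $e_0,f_0$ and, up to a scalar, in
$Y_{c\bar c}(z)$.

(v) \emph{The node $n$ in type $B$} is treated in Appendix \ref{app}.

Next we apply Lemma \ref{le:layer} to the factors of \eqref{col}, from right
to left. In types $C,D$ we start from $\xi|G\rangle=0$ and
$\kappa|G\rangle=|G\rangle$. In all types the result is
\[
M_1\cdots M_n|G\rangle\,\Omega
=\bigl(\Omega\kappa+\Lambda_1^{-1}\cdots\Lambda_r^{-1}\xi\bigr)
M_1\cdots M_n|G\rangle .
\]
Since $\langle z|\xi=0$ and $\langle z|\kappa=\langle z|$, the operator
$\Omega$ commutes with $\cL(z)$.

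The remaining claims follow from a rigidity property. Let $y$ be an operator
on $W$ of weight $\mu$, independent of $z$ and commuting with $\chi$. Suppose
that for some rational weight $\lambda\neq0$ and all $z$,
\begin{equation}\label{rig}
\cL(z)\,(y\otimes q^{(\lambda,h)})=(y\otimes q^{-(\lambda,h)})\,\cL(z).
\end{equation}
Then $y=0$. Indeed, the part \eqref{diag} of this equation gives
$y\otimes(q^{(2\lambda\pm\mu,h)}-1)=0$ for both signs, whereas
$q^{4(\lambda,h)}\ne1$ on $S$.

Let $\rho$ be the difference of the two sides of \eqref{ef}, or a $q$-Serre
element. It is a standard consequence of the weight relations alone that
$\Delta\rho=\rho\otimes q^{(\lambda,h)}+q^{-(\lambda,h)}\otimes\rho$. Here
$2\theta\lambda$ is $\alpha_i+\alpha_j$ or $(1-a_{ij})\alpha_i+\alpha_j$,
where $(a_{ij})$ is the Cartan matrix, so $\lambda\ne0$. Since $\rho=0$ on
$S$, the relations (i)--(v) imply \eqref{rig} for $y=\rho|_W$, after removing
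a power of $z$. Hence $W$ is a $U$ module. Likewise, the commutator of
\eqref{int} with $\Omega$ gives \eqref{rig} for $y=[\Omega,e_i]$ and
$y=[\Omega,f_i]$, with $2\theta\lambda=\alpha_i$. So these commutators
vanish. \qed

\subsection{Irreducible auxiliary spaces}
In types $B,D$ the operator $\Omega$ is injective, because its first term is
injective and raises $d_1$, while the others preserve $d_1$. In type $C$ it
is the raising operator of $U_{-q}(sl_2)$ on a tensor product of doublets and
singlets. Therefore
\begin{equation}\label{lef}
\Omega:W_{k-2}\to W_k\ \text{is injective},\qquad
\Omega^{n-k}:W_k\to W_{2n-k}\ \text{is bijective}\qquad(k\le n).
\end{equation}
Put $V_k=W_k/\Omega W_{k-2}$, with $0\le k\le n$ in type $C$ and $k\ge0$
otherwise. Its character shows that $V_k$ is irreducible over the classical
subalgebra generated by $e_i,f_i,k_i^{\pm1}$ with $i\ne0$. Its highest weight
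is $\varpi_k=\epsilon_1+\dots+\epsilon_k$ in type $C$ and $k\varpi_1$ in
types $B,D$. In particular, in type $C$ the modules $V_1,\dots,V_n$ are all
the fundamental modules, up to shifts of the spectral parameter.

Let $R_k(z)$ be the operator on $V_k\otimes S$ induced by $\cL(z)$. Put
$\zeta=z^{-\theta}$.

\begin{proposition}\label{pr:uniq}
Let $S'$ be a component of $S$. The weight-preserving solutions of
\eqref{int} on $V_k\otimes S'$ which are formal Laurent series in $\zeta$
form a one-dimensional space over $\C((\zeta))$, spanned by $R_k(z)$.
\end{proposition}

\begin{proof}
Let $v\in V_k$ and $u\in S'$ be the lowest weight vectors for the classical
subalgebra. Then $v\otimes u$ spans its weight space, and by \eqref{diag} it
is not killed by $R_k(z)$. So it suffices to show that a solution $X$ with
$X(v\otimes u)=0$ vanishes. If not, let $X_0\ne0$ be its lowest coefficient.
It intertwines the classical subalgebra. Since $f_0$ acts on $V_k$ with a
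factor $\zeta$, we also have
$X_0(k_0^{-\theta}\otimes f_0)=(k_0^{\theta}\otimes f_0)X_0$.

Hence the space of $u'\in S'$ with $X_0(v\otimes u')=0$ contains $u$ and is
stable under $f_0,\dots,f_n$. Now $f_0$ creates two particles at one end of
the column, $f_1,\dots,f_{n-1}$ move particles towards the other end, and
$f_n$ removes them there. Every basis vector of $S'$ is reached from $u$ in
this way, so $X_0(v\otimes S')=0$. The space of $v'\in V_k$ with
$X_0(v'\otimes S')=0$ therefore contains $v$. It is stable under
$e_1,\dots,e_n$, so it equals $V_k$. This contradicts $X_0\neq0$.
\end{proof}

\section{Rank-size duality}\label{sec:dual}

Fix $m\ge2$ and nonzero complex numbers $x_1,\dots,x_n$ and $z_1,\dots,z_m$.
Both chains act on $\cH=S^{\otimes m}$. We view it as an array of oscillators
(type $C$) or spins (types $B,D$) with $n$ rows and $m$ columns.

\subsection{The periodic chain}
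Its sites are the columns. With $x^h=\prod_i x_i^{h_i}$, put
\[
t_k(z)=\Tr_{V_k}\bigl(x^h\,R_k^{(1)}(z/z_1)\cdots R_k^{(m)}(z/z_m)\bigr),
\]
where $R_k^{(j)}$ acts on $V_k$ and column $j$. This is a polynomial in $z$
of degree at most $m$.

A \emph{sector} is a weight space of $S_1\otimes\dots\otimes S_m$, where each
$S_j$ is a component of $S$. Sectors are finite-dimensional, and $\cH$ is
their direct sum.

We recall the following facts \cite{CP,FR}. For a finite-dimensional module
$V$, the universal $R$ matrix, or the inverse of its opposite, gives an
invertible solution of \eqref{int} on $V\otimes S_j$ which is a power series
in $\zeta$. Using it in place of $R_k$ defines a transfer matrix
$\mathsf t_V(z)$. The map $V\mapsto\mathsf t_V(z)$ is a homomorphism from the
Grothendieck ring. This ring is commutative and is generated by the
fundamental modules with arbitrary spectral parameters. The \emph{Bethe
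algebra} $\cB^{\rm per}$ of a sector is the commutative algebra generated on
it by the coefficients of all the $\mathsf t_V(z)$.

By Proposition \ref{pr:uniq}, on each sector we have
\begin{equation}\label{norm}
t_k(z)\in\C((\zeta))^\times\cdot\mathsf t_{V_k}(z).
\end{equation}

\subsection{The open chain}
Its sites are the rows. For $I,J\in\{0,1\}^m$ define an operator on row $i$
by
\begin{equation}\label{row}
T_i(u)_{IJ}=\Tr\bigl(u^{\hat h}\,L^{(i,1)}_{I_1J_1}\cdots L^{(i,m)}_{I_mJ_m}\bigr).
\end{equation}
Here $L^{(i,j)}$ couples the entry $(i,j)$ of the array to one auxiliary
line, over which the trace is taken. This line is $\C^2$ with $\hat h=s$ in
type $C$, and $\cF^+$ with $\hat h=\nu$ in types $B,D$. The entry \eqref{row}
vanishes unless $|I|=|J|$, where $|I|=\sum_jI_j$.

Define $\bar T_i(u)$ in the same way with $\cF^-$ in place of $\cF^+$. In
type $C$ we have $\bar T_i=T_i$. In types $B,D$ the traces are finite sums of
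geometric series, and $\bar T_i=-T_i$ as rational functions of $u^{1/2}$. Put
\[
T(w)=T_1(wx_1)\cdots T_n(wx_n),\qquad
\bar T(w)=\bar T_1(wx_1)\cdots\bar T_n(wx_n).
\]
The two boundary matrices are
\[
Z_{IJ}=\delta_{IJ}\prod_jz_j^{-I_j},\qquad
\mathsf K(w)_{IJ}=\begin{cases}\delta_{IJ}&(C,D),\\
\Tr_{\cF^0}\bigl(w^NG_{I_1J_1}\cdots G_{I_mJ_m}\bigr)&(B).\end{cases}
\]
The double-row transfer matrices are
\begin{equation}\label{tau}
\tau_l(w)=\Tr_{|I|=l}\bigl(Z\,T(w)\,\mathsf K(w)\,\bar T(w^{-1})^{t}\bigr)
\qquad(0\le l\le m),
\end{equation}
where $t$ transposes only the indices $I,J$. The square roots cancel in
\eqref{tau}. In type $C$ it is a Laurent polynomial in $w$. In types $B,D$ it
is a power series in $w$ which represents a rational function.

These are the standard objects of an open chain. Up to gauge and
normalization, the block $|I|=l$ of \eqref{row} is the $R$ matrix of type
$A^{(1)}_{m-1}$ between $\bigwedge^l\C^m$ and the row \cite{BS}. The row is a
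sum of symmetric powers of $\C^m$ in type $C$ and of exterior powers in types
$B,D$. The product $T(w)T(w^{-1})^t$ is the monodromy matrix of the
orthogonal twisted $q$-Yangian \cite{MRS}. The nondiagonal $\mathsf K(w)$ is
of the matrix product form found by Kuniba and Pasquier \cite{KP}. The proofs
below use only the definitions \eqref{row} and \eqref{tau}.

\subsection{The duality}

\begin{theorem}\label{th:dual}
For all $x_1,\dots,x_n,z_1,\dots,z_m\in\C^\times$, the identity \eqref{main}
holds on $\cH$. In particular the operators $\tau_l(w)$ and $t_k(z)$ preserve
each sector and all commute with one another.
\end{theorem}

\begin{proof}
Insert \eqref{row} into \eqref{tau}. The auxiliary lines of $T$, $\bar T$ and
$\mathsf K$ together form the space $W$. The two lines of row $i$ carry the
factor $x_i^{h_i}w^{d_i}$, and $\cF^0$ carries $w^N$.

In the resulting sum of products, two factors can fail to commute only if
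they lie on the same auxiliary line or act on the same entry of the array. In
the first case they are ordered by their columns. In the second case $L$
stands to the left of $\bar L$. We may therefore regroup the factors column by
column.

Multiplying by $z^l$ and summing over $l$ removes the constraint $|I|=l$, so
the indices of different columns are summed independently. Column $j$ has the
weight $(z/z_j)^{I_j}$ at one end and the matrix $G$ at the other. By
\eqref{col} it contributes $\cL^{(j)}(z/z_j)$. Hence
\[
\sum_{l=0}^mz^l\tau_l(w)=\sum_{k\ge0}w^{k-\theta n}A_k(z),\qquad
A_k(z)=\Tr_{W_k}\bigl(x^h\cL^{(1)}(z/z_1)\cdots\cL^{(m)}(z/z_m)\bigr).
\]
The regrouping is legitimate because each coefficient of $w$ is a finite sum.

By Theorem \ref{th:R}, the operator under the trace commutes with $\Omega$.
Thus $A_k=t_k+A_{k-2}$ whenever $V_k$ is defined. This is \eqref{main} for
types $B,D$. In type $C$, \eqref{lef} also gives $A_{2n-k}=A_k$. So $t_k$
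occurs with the coefficient $w^{k-n}+w^{k-n+2}+\dots+w^{n-k}$, as claimed.
The commutativity follows from \eqref{norm}.
\end{proof}

\subsection{Bethe algebras}
Let $\cB^{\rm op}$ be the unital algebra generated on a sector by the
coefficients of $\tau_0(w),\dots,\tau_m(w)$.

\begin{theorem}\label{th:bethe}
Fix a sector.
\begin{enumerate}
\item For all $x_i$ and $z_j$, the algebra $\cB^{\rm op}$ is the subalgebra
of $\cB^{\rm per}$ generated by the coefficients of the $t_k(z)$. In type $C$
one has $\cB^{\rm op}=\cB^{\rm per}$.
\item In all three types there is a nonempty Zariski open set of parameters
$(x_i,z_j)$ on which $\cB^{\rm op}=\cB^{\rm per}$ and this algebra is
diagonalizable with simple spectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{main}, the coefficients of the $\tau_l$ and those of the $t_k$
span the same vector space. By \eqref{norm}, so do those of the
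$\mathsf t_{V_k}$. In type $C$ the $V_k$ exhaust the fundamental modules up
to spectral shifts.

(2) It is enough to find, for one value of the parameters, a linear
combination of the coefficients of $t_1(z)$ with distinct eigenvalues. Its
discriminant is then nonzero on a Zariski open set. There it generates its
own commutant, which contains $\cB^{\rm per}$.

Take $z_j=\eta^{-j}$ and let $\eta\to0$. The coefficient of $z^l$ in
$t_1(z)$, multiplied by $z_1\cdots z_l$, tends to
\[
H_l=\Tr_{V_1}\bigl(x^h\,\cL^{1,(1)}\cdots\cL^{1,(l)}\,
\cL^{0,(l+1)}\cdots\cL^{0,(m)}\bigr).
\]
Label the basis of the sector by the weights $\mu_1,\dots,\mu_m$ of the
columns, and put $\phi(\mu)=\sum_i(n+1-i)(\mu,\epsilon_i)$. Suppose that a
term of $H_l$ changes $\theta\phi(\mu_j)$ by $\delta_j$. Then
$\sum_j\delta_j=0$. By \eqref{shift}, $\delta_j\ge0$ for $j\le l$ and
$\delta_j\le0$ for $j>l$, with equality only if $\mu_j$ is unchanged. So
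every off-diagonal term has
$\sum_jj\delta_j=\sum_j(j-l-\hf)\delta_j<0$. Thus the $H_l$ are
simultaneously triangular.

By \eqref{diag}, the diagonal entries of $H_l$ are, up to a common sign and a
common additive constant,
\[
\sum_{i=1}^n\bigl(x_iq^{y_i}+x_i^{-1}q^{-y_i}\bigr),\qquad
y=\sum_{j>l}\mu_j-\sum_{j\le l}\mu_j .
\]
For generic $x$ this number determines $y$, and the vectors $y$ for
$l=0,\dots,m$ determine all the $\mu_j$. A generic linear combination of the
$H_l$ therefore has distinct eigenvalues. The same holds for small
$\eta\neq0$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The oscillator chain}
In type $C$, a row with weight $\lambda_i$ in a sector carries
$\mathrm{Sym}^{\lambda_i-m/2}\C^m$. Let $l=1$, and label $I$ by the position
$j$ of its nonzero entry. If the oscillators of the row are indexed by
columns, then \eqref{row} becomes
\begin{align*}
T_i(u)_{jj}&=u^{-1/2}q^{\nu_j-|\nu|/2}-u^{1/2}q^{|\nu|/2-\nu_j},\\
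T_i(u)_{jj'}&=(q-q^{-1})\bigl(u^{-1}q^{\nu_{\rm in}-\nu_{\rm out}}\bigr)^{\pm1/2}
\oa_j^+\oa_{j'}^-\qquad(j\lessgtr j').
\end{align*}
Here $|\nu|=\sum_j\nu_j$, while $\nu_{\rm in}$ and $\nu_{\rm out}$ are the
sums over the columns strictly between and strictly outside $j,j'$. This is
the usual trigonometric Lax matrix. For $m=2$, Theorem \ref{th:bethe}
identifies an open XXZ chain of $n$ arbitrary spins, with the boundary
matrices above, with a periodic $U_q(C^{(1)}_n)$ chain of only two sites.

\begin{remark}
In type $C$, both \eqref{int} and \eqref{main} are identities in the algebra
generated by $\oa^\pm$ and $q^{\pm\nu/2}$, which is faithful on $\cF^+$. They
therefore hold in every representation of the oscillators.
\end{remark}

\subsection{The orthogonal chains}
In types $B,D$, a row with weight $\lambda_i$ carries
$\bigwedge^{\lambda_i+m/2}\C^m$. In type $B$ the block $l=1$ of the boundary
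matrix is
\[
(1-w)(q-w)\,\mathsf K(w)_{jj'}=
\begin{cases}(q-1)w&j<j',\\ q-w&j=j',\\ q-1&j>j',\end{cases}
\]
which has the form of Gandenberger's nondiagonal reflection matrix \cite{Ga}.
Since Theorem \ref{th:dual} allows special values of the $z_j$, it covers
much more than chains of spinors.

\begin{corollary}\label{co:all}
Let $\mathfrak g=B^{(1)}_n$ or $D^{(1)}_n$, and let $P$ be a tensor product
of finite-dimensional irreducible $U$ modules. There are $m$, $z_1,\dots,z_m$
and components $S_1,\dots,S_m$ with the following property. For every twist
$x$, the space $P$ is a subquotient of $S_1\otimes\dots\otimes S_m$ for the
action of the $\tau_l(w)$. On it, \eqref{main} holds with $t_k(z)$ equal to
the transfer matrix $\mathsf t_{V_k}(z)$ of $P$, normalized by \eqref{norm}.
\end{corollary}

\begin{proof}
Every finite-dimensional irreducible module is a subquotient of a tensor
product of fundamental modules \cite{CP}. Every fundamental module that is
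not a spinor is a subquotient of a product of two spinor modules with
suitable spectral parameters. Indeed, by the spectral decomposition in
\cite{Ok}, the spinor $R$ matrix has at a suitable point a kernel with highest
weight $\varpi_k$. Hence $P$ is a subquotient of
$S_1\otimes\dots\otimes S_m$ for suitable inhomogeneities. The coefficients
of $\mathsf t_V(z)$ are built from elements of $U$ and functions of the
weight, so they preserve submodules. Now apply Theorem \ref{th:dual}.
\end{proof}

\begin{remark}
For generic $z_j$ the open chain does not conserve the numbers of particles
in the columns, which are its $\mathfrak{gl}_m$ weights. So the usual
starting point of its Bethe ansatz is missing. The dual chain has a diagonal
twist, and in types $B,D$ its eigenvalues are expressed through $n$ Baxter
polynomials by the theorem of Frenkel and Hernandez \cite{FH}. The identity
\eqref{main} carries that description over to the open chain.
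\end{remark}

\appendix
\section{The short root of $B^{(1)}_n$}\label{app}

We prove case (v) of Theorem \ref{th:R}. Take $p=q^{1/2}$ and let $(E,F,K)$
be $(e_n,f_n,k_n)$ acting on $W$, as in \eqref{Ben}. In this appendix
$h=\nu+\bar\nu$ and $d=\nu-\bar\nu$ refer to row $n$. We have
$[Q^+,P^-]=[P^+,Q^-]=0$. Using $q^x[y]+q^{-y}[x]=[x+y]$ we find
\[
[P^+\ob^--Q^+\ob^+,\ Q^-\ob^-+P^-\ob^+]
=(q^{1/2}\ob^-\ob^+-q^{-1/2}\ob^+\ob^-)[h].
\]
By \eqref{bb}, this says that $[E,F]=(K^2-K^{-2})/(p-p^{-1})$. So $E,F,K$
generate an action of $U_p(sl_2)$ which is a sum of finite-dimensional
modules. As in Lemma \ref{le:bulk}, it suffices to treat $e_n$.

In the basis $(|+\rangle,|-\rangle)$ of the site spin we have
$\Delta e_n=\mathsf e_+$, $\Delta'e_n=\mathsf e_-$, $X_{00}=\mathsf r_0$ and
$X_{11}=\mathsf r_1$. So \eqref{re} covers these two entries. The other two
are
\begin{align*}
X_{01}&=\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix}
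=\begin{pmatrix}\gamma^2\oa^-\ba^+\ob^+-q^{d/2}\ob^-&\gamma\,\oa^-q^{\bar\nu/2}\\
\gamma\,q^{-\nu/2}\ba^+&q^{-d/2}\ob^-\end{pmatrix},\\
X_{10}&=\begin{pmatrix}-q^{-d/2}\ob^+&-\gamma\,q^{-\nu/2}\ba^-\\
\gamma\,\oa^+q^{\bar\nu/2}&\gamma^2\oa^+\ba^-\ob^-+q^{d/2}\ob^+\end{pmatrix}.
\end{align*}
The equation $X_{01}\mathsf e_+=\mathsf e_-X_{01}$ consists of
\[
[E,\mathsf C]=0,\quad E\mathsf D-p\,\mathsf DE=p\,\mathsf CK,\quad
\mathsf AE-p\,E\mathsf A=p\,K^{-1}\mathsf C,\quad
[E,\mathsf B]=\mathsf AK-K^{-1}\mathsf D .
\]
The first holds because $\mathsf C$ commutes with $P^+$ and $Q^+$. In the
second and the third, the terms containing $(\ob^\pm)^2$ cancel. With
$\beta=(q^{1/2}\ob^-\ob^+-q^{-1/2}\ob^+\ob^-)/(p-p^{-1})$, the remaining
terms are
\[
E\mathsf D-p\,\mathsf DE=p\gamma\,\ba^+q^{\bar\nu/2}\beta,\qquad
\mathsf AE-p\,E\mathsf A=\gamma\,q^{-\nu}\ba^+q^{-\bar\nu/2}\beta .
\]
These are the required expressions, since $\beta=1$ by \eqref{bb}. The fourth
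equation follows from
\[
[P^+,\mathsf B]=-\gamma\,\frac{q^\nu+q^{-\nu}}{p+p^{-1}},\qquad
[Q^+,\mathsf B]=-\gamma\,(p-p^{-1})\,\oa^-\ba^+K .
\]
Finally, consider the anti-automorphism
\[
\nu\leftrightarrow-\bar\nu,\quad \oa^\pm\mapsto\I\ba^\pm,\quad
\ba^\pm\mapsto\I\oa^\pm,\quad\ob^\pm\mapsto\ob^\mp,\quad
s\mapsto-s,\quad\sigma^\pm\mapsto\mp\I\sigma^\pm .
\]
It sends $\mathsf e_\pm$ to $-\I\,\mathsf e_\mp$ and $X_{01}$ to $-X_{10}$.
This gives the equation for $X_{10}$ and completes the proof.

\begin{thebibliography}{99}
\bibitem{AHH} M. R. Adams, J. Harnad and J. Hurtubise,
Dual moment maps into loop algebras,
Lett. Math. Phys. 20 (1990) 299--308.

\bibitem{BS} V. V. Bazhanov and S. M. Sergeev,
Zamolodchikov's tetrahedron equation and hidden structure of quantum groups,
J. Phys. A 39 (2006) 3295--3310.

\bibitem{BK} E. Bodish and A. Kalmykov,
Orthogonal Howe duality and dynamical (split) symmetric pairs, preprint.

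\bibitem{CP} V. Chari and A. Pressley,
\emph{A Guide to Quantum Groups}, Cambridge University Press, 1994.

\bibitem{FJM} B. Feigin, M. Jimbo and E. Mukhin,
The $(\mathfrak{gl}_m,\mathfrak{gl}_n)$ duality in the quantum toroidal setting,
Commun. Math. Phys. 367 (2019) 455--481.

\bibitem{FH} E. Frenkel and D. Hernandez,
Baxter's relations and spectra of quantum integrable models,
Duke Math. J. 164 (2015) 2407--2460.

\bibitem{FR} E. Frenkel and N. Reshetikhin,
The $q$-characters of representations of quantum affine algebras and
deformations of $\mathcal W$-algebras, Contemp. Math. 248 (1999) 163--205.

\bibitem{Ga} G. M. Gandenberger,
New non-diagonal solutions to the $a_n^{(1)}$ boundary Yang--Baxter equation,
arXiv:hep-th/9911178.

\bibitem{Ha} T. Hayashi,
$Q$-analogues of Clifford and Weyl algebras: spinor and oscillator
representations of quantum enveloping algebras,
Commun. Math. Phys. 127 (1990) 129--144.

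\bibitem{KSS} P. Koroteev, M. Shim and R. Singh,
$q$-Opers and quantum/classical duality beyond type $A$, arXiv:2609.04739.

\bibitem{KOS} A. Kuniba, M. Okado and S. Sergeev,
Tetrahedron equation and quantum $R$ matrices for modular double of
$U_q(D^{(2)}_{n+1})$, $U_q(A^{(2)}_{2n})$ and $U_q(C^{(1)}_n)$,
Lett. Math. Phys. 105 (2015) 447--461.

\bibitem{KP} A. Kuniba and V. Pasquier,
Matrix product solutions to the reflection equation from three dimensional
integrability, J. Phys. A 51 (2018) 255204.

\bibitem{KS} A. Kuniba and S. Sergeev,
Tetrahedron equation and quantum $R$ matrices for spin representations of
$B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$,
Commun. Math. Phys. 324 (2013) 695--713.

\bibitem{MMRZZ} A. Mironov, A. Morozov, B. Runov, Y. Zenkevich and A. Zotov,
Spectral dualities in XXZ spin chains and five dimensional gauge theories,
JHEP 12 (2013) 034.

\bibitem{MRS} A. I. Molev, E. Ragoucy and P. Sorba,
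Coideal subalgebras in quantum affine algebras,
Rev. Math. Phys. 15 (2003) 789--822.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko,
Bispectral and $(\mathfrak{gl}_N,\mathfrak{gl}_M)$ dualities, discrete versus
differential, Adv. Math. 218 (2008) 216--265.

\bibitem{NUW} M. Noumi, T. Umeda and M. Wakayama,
Dual pairs, spherical harmonics and a Capelli identity in quantum group
theory, Compositio Math. 104 (1996) 227--277.

\bibitem{Ok} M. Okado,
Quantum $R$ matrices related to the spin representations of $B_n$ and $D_n$,
Commun. Math. Phys. 134 (1990) 467--486.

\bibitem{Sk} E. K. Sklyanin,
Boundary conditions for integrable quantum systems,
J. Phys. A 21 (1988) 2375--2389.

\bibitem{VY} B. Vicedo and C. Young,
$(\mathfrak{gl}_M,\mathfrak{gl}_N)$-dualities in Gaudin models with irregular
singularities, SIGMA 14 (2018) 040.

\bibitem{We} H. Wenzl, Dualities for spin representations, preprint (2020).
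\end{thebibliography}

\end{document}
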